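\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}

\title[Density theorems for hypersurfaces]{A short proof of the density
theorems for interpolation and sampling hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\co}{{\mathscr O}}
\newcommand{\BF}{\mathfrak{BF}}
\newcommand{\lf}{\mathfrak{bf}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{defn}{Definition}
\newtheorem*{horm}{H\"ormander's estimate}
\newtheorem*{rmk}{Remark}

\begin{document}

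\begin{abstract}
Ortega-Cerd\`a, Schuster and Varolin showed that a uniformly flat hypersurface
in $\C^n$ is interpolating for the weighted $L^p$ Bargmann-Fock spaces when its
upper density is less than one, and sampling when its lower density exceeds one.
We derive both theorems, for all $0<p\le\infty$ at once, from one pointwise
inequality.  For sampling, the inequality comes from the second derivative test
at a maximum.  For interpolation, it comes from H\"ormander's estimate and the
separation of two convex sets.
\end{abstract}

\maketitle

\section*{Introduction}
\addtocounter{section}{1}

Throughout, $W=\{T=0\}$ is a non-empty smooth hypersurface in $\C^n$, where $T$
is entire and $dT\ne0$ on $W$.  We write $dV$ for Lebesgue measure and $\sigma$
for the area measure of $W$ (counting measure if $n=1$).  The letter $v$ always
denotes a unit vector in $\C^n$, and
\[
\dbar_v h=\sum_j \bar v_j\frac{\di h}{\di\bar z_j},\qquad
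L_vh=\sum_{j,k}v_j\bar v_k\frac{\di^2h}{\di z_j\di\bar z_k}.
\]
The weight $\vp$ is a plurisubharmonic function, not necessarily smooth, such
that $0<m\le L_v\vp\le M$ in the sense of distributions for all $v$.  For
$0<p\le\infty$, the spaces $\BF^p_\vp(\C^n)$ and $\lf^p_\vp(W)$ consist of the
holomorphic functions on $\C^n$ and on $W$ for which, respectively,
\[
\|F\|_p:=\|Fe^{-\vp}\|_{L^p(dV)}<\infty
\qquad\text{and}\qquad
\|f\|_{p,W}:=\|fe^{-\vp}\|_{L^p(\sigma)}<\infty .
\]
The following notions are those of \cite{osv}.

\begin{defn}
The hypersurface $W$ is
\begin{enumerate}
\item uniformly flat if, for some $\rho_o>0$, the map $(w,\nu)\mapsto w+\nu$ is
a diffeomorphism from the normal vectors to $W$ of length less than $\rho_o$
onto $\{\dist(\cdot,W)<\rho_o\}$;
\item an interpolation hypersurface if every element of $\lf^p_\vp(W)$ is the
restriction of an element of $\BF^p_\vp(\C^n)$;
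\item a sampling hypersurface if $C^{-1}\|F\|_p\le\|F\|_{p,W}\le C\|F\|_p$ for
some $C$ and all $F\in\BF^p_\vp(\C^n)$.
\end{enumerate}
\end{defn}

\begin{defn}
Regard $L_v\log|T|$ as a positive measure, and put
\[
D(W,z,r):=\max_v\frac{\int_{B(z,r)}L_v\log|T|}{\int_{B(z,r)}L_v\vp}.
\]
The upper and lower densities of $W$ are
\[
D^+(W):=\limsup_{r\to\infty}\sup_zD(W,z,r),\qquad
D^-(W):=\liminf_{r\to\infty}\inf_zD(W,z,r).
\]
\end{defn}

Our purpose is to give simpler proofs of the two main theorems of
Ortega-Cerd\`a, Schuster and Varolin \cite{osv}, who state them for
$1\le p\le\infty$.

\begin{thm}\label{interp-thm}
A uniformly flat hypersurface with $D^+(W)<1$ is an interpolation hypersurface
for every $p\in(0,\infty]$.
\end{thm}

\begin{thm}\label{samp-thm}
A uniformly flat hypersurface with $D^-(W)>1$ is a sampling hypersurface for
every $p\in(0,\infty]$.
\end{thm}

We obtain both from a statement in which $p$ does not appear.  For $\ve>0$ and
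$f\in\lf^\infty_\vp(W)$, let
\[
f^*(a):=\sup_{w\in W}|f(w)|\,e^{-\vp(w)-\ve|w-a|},\qquad a\in\C^n.
\]

\begin{thm}\label{point-thm}
Let $W$ be uniformly flat, and consider the inequality
\begin{equation}\label{point}
|F|e^{-\vp}\le Cf^*\quad\text{on }\C^n,\qquad\text{where } f=F|W.
\end{equation}
For suitable $\ve,C>0$ depending only on $W$ and $\vp$, the following hold.
\begin{enumerate}
\item[(a)] If $D^+(W)<1$, then every $f\in\lf^\infty_\vp(W)$ has an entire
extension $F$ satisfying \eqref{point}.
\item[(b)] If $D^-(W)>1$, then every $F\in\BF^\infty_\vp(\C^n)$ satisfies
\eqref{point}.
\end{enumerate}
\end{thm}

In dimension one, Theorems \ref{interp-thm} and \ref{samp-thm} go back, for
general weights, to \cite{bo} and \cite{os}.  In \cite{osv},
Theorem~\ref{interp-thm} is proved by constructing local extensions with bounds,
patching them through a Cousin problem, and applying Berndtsson's $L^p$
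estimates for $\dbar$, with separate arguments for $p=2$, $p<2$ and $p>2$.
Pingali and Varolin \cite{pv} found that the case $p=2$ follows quickly from a
theorem of Ohsawa-Takegoshi type and a lower bound for $dT$.  Guan and Zhou
\cite[\S3.8]{gz} treat $p\le2$ by means of their extension theorem.

The proof of Theorem~\ref{samp-thm} in \cite{osv} goes through weak limits of
hypersurfaces and of weights, Bishop's compactness theorem, Beurling's
criterion, a uniqueness theorem, the extraction of a sampling sequence, and
duality.  Forg\'acs and Varolin \cite{fv}, working with $p=2$ in the ball, use
instead the method of \cite{bo}.  To do so they must first assemble the
directions of high density, which vary from point to point, into a global
$\di\dbar$-closed form.

Here Theorem~\ref{point-thm}(b) is proved by locating the maximum of one
explicit function, so the direction of high density is needed at one point only.
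For Theorem~\ref{point-thm}(a) we prove an $L^2$ estimate for a convex cone of
weights, and then use convexity to find one extension that obeys the estimate
localized at every point.  There is no patching, no $L^p$ theory of $\dbar$, and
no division into cases.  Apart from textbook facts, among them that a
holomorphic function on $W$ has some entire extension (Cartan's Theorem~B), the
only result we quote is H\"ormander's estimate.

Several ingredients are borrowed.  The singular function of
Section~\ref{sing-section} comes from \cite{bo,osv}.  Versions of
Lemma~\ref{graph} and of the bounds in Lemma~\ref{s-bounds} are stated in
\cite{osv,pv}.  Proposition~\ref{L2} is a case of known Ohsawa-Takegoshi
theorems (see \cite{pv}).  Our proof of it is a variational form of Chen's
weight-lowering technique \cite{chen}, with weights adapted to the density
condition.  That technique uses the change of weight of Berndtsson and
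Charpentier \cite{bc}, and related monotonicity arguments appear in
\cite{bl,lmnz}.  Passing from a family of weighted $L^2$ bounds to other norms
by convexity is familiar from Rubio de Francia's extrapolation \cite{rdf} and
from work on the corona problem \cite{amar}.  Exponential localization of
extensions is known for high powers of a positive line bundle \cite{finski}.
In the sampling argument, the Gaussian factor is taken from \cite{osv}, while
the local splitting of the weight and the use of a multiple $q<1$ of the
singularity to absorb an error term are from \cite{bo}.  We have not seen the
maximum point argument or the separation argument applied to these theorems
before.

Section~\ref{flat-section} collects the consequences of uniform flatness and
reduces Theorems \ref{interp-thm} and \ref{samp-thm} to Theorem~\ref{point-thm}.
Section~\ref{sing-section} turns the density hypotheses into pointwise
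conditions and estimates the singular function.  Parts (a) and (b) of
Theorem~\ref{point-thm} are proved in Sections \ref{interp-section} and
\ref{samp-section}, which are independent of each other.  Constants $c,C>0$ may
depend on $W$, $\vp$, $p$ and $\ve$, but never on the holomorphic functions or
the points under consideration.

\section{Consequences of uniform flatness}\label{flat-section}

From now on $W$ is uniformly flat, and $\rho=\rho_o/2$.  By \emph{adapted
coordinates} at $w\in W$ we mean unitary coordinates $(z',z_n)$ centered at $w$
in which $\{z_n=0\}$ is tangent to $W$ at $w$.

\begin{lem}\label{graph}
In adapted coordinates, $\dist((0,\zeta),W)=|\zeta|$ for $|\zeta|\le\rho$, and
the part of $W$ in $\{|z'|<\rho,\ |z_n|<\rho\}$ is the graph of a holomorphic
function on $\{|z'|<\rho\}$.  Moreover,
\begin{equation}\label{area}
\sigma(B(z,R))\le C(1+R)^{2n},\qquad z\in\C^n,\ R>0.
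\end{equation}
\end{lem}

\begin{proof}
A point of $W$ nearest to $(0,\zeta)$ is joined to it by a normal vector of
length at most $\rho$.  By uniform flatness that point is $w$, which is the
first assertion.  It follows that $T(z',\zeta)\ne0$ when $|z'|<\rho=|\zeta|$,
and that the only zero of $T(0,\cdot)$ in $|\zeta|\le\rho$ is the simple zero at
$0$.  By the argument principle $T(z',\cdot)$ also has exactly one zero in this
disk, and this zero depends holomorphically on $z'$.

Cauchy's estimates bound the slope of the graph over $|z'|<\rho/2$, so
$\sigma(B(w,\rho/2))\le C$.  Hence every ball of radius $\rho/4$ has
$\sigma$-measure at most $C$, and \eqref{area} follows.
\end{proof}

\begin{lem}\label{norms}
For $0<p\le\infty$ we have $\BF^p_\vp\subset\BF^\infty_\vp$ and
$\lf^p_\vp\subset\lf^\infty_\vp$.  For $F\in\BF^p_\vp$ and $f\in\lf^p_\vp$,
\[
\|F\|_{p,W}\le C\|F\|_p
\qquad\text{and}\qquad
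\|f^*\|_{L^p(dV)}\le C\|f\|_{p,W}.
\]
\end{lem}

\begin{proof}
The weight $\vp$ is continuous, since its Laplacian is bounded.  The case
$p=\infty$ is then obvious, so let $p<\infty$.  As $M|z-a|^2-\vp$ is
plurisubharmonic, so is $|F|^pe^{-p\vp+pM|z-a|^2}$, and the same holds for $f$
on $W$.  The sub-mean value inequality gives
\begin{align}
|F(a)|^pe^{-p\vp(a)}&\le C\int_{B(a,1)}|F|^pe^{-p\vp}\,dV,
 && a\in\C^n,\label{mean}\\
|f(w)|^pe^{-p\vp(w)}&\le C\int_{B(w,2\rho)}|f|^pe^{-p\vp}\,d\sigma,
 && w\in W.\label{meanW}
\end{align}
For \eqref{meanW} we take $a=w$ and use the coordinate $z'$ on the graph of
Lemma~\ref{graph}, where $\sigma$ dominates Lebesgue measure in $z'$.  The two
inclusions follow.  Integrating \eqref{mean} over $a\in W$ and using
\eqref{area}, we get the first inequality.  By \eqref{meanW},
\[
f^*(a)^p\le C\int_W|f(w)|^pe^{-p\vp(w)-p\ve|w-a|}\,d\sigma(w),
\]
and integration over $a\in\C^n$ gives the second.
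\end{proof}

\begin{proof}[Theorem~\ref{point-thm} implies Theorems \ref{interp-thm} and
\ref{samp-thm}]
By the inclusions in Lemma~\ref{norms}, part (a) applies to each
$f\in\lf^p_\vp$ and part (b) to each $F\in\BF^p_\vp$.  In both cases
\eqref{point} gives $\|F\|_p\le C\|f^*\|_{L^p(dV)}\le C\|f\|_{p,W}$.  The upper
sampling inequality is in the lemma.
\end{proof}

\section{The singular weight}\label{sing-section}

\subsection*{Smoothing}

Let $r\ge1$, and let $\chi$ be a smooth radial function with
$\mathbf 1_{B(0,r)}\le\chi\le\mathbf 1_{B(0,r+1)}$.  Write
$\tilde h=(h*\chi)/\int\chi$, and put
\[
\psi:=\widetilde{\log|T|}.
\]
Then $\psi$ and $\tilde\vp$ are smooth, $L_v\psi\ge0$, and
$m\le L_v\tilde\vp\le M$.  The integrals of $L_v\vp$ over $B(z,r+1)$ and
$B(z,r)$ have ratio at most $1+C/r$, with $C$ independent of $r$.  Therefore
\[
\frac{D(W,z,r)}{1+C/r}\le\max_v\frac{L_v\psi(z)}{L_v\tilde\vp(z)}
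\le(1+C/r)\,D(W,z,r+1).
\]
We fix $r$ so large that the middle term has supremum less than $1$ if
$D^+(W)<1$, and infimum greater than $1$ if $D^-(W)>1$.

For subharmonic $h$, Jensen's formula for spherical means gives
\begin{equation}\label{jensen}
0\le\tilde h(z)-h(z)\le c_n\int_0^{r+1}\frac{(\Delta h)(B(z,t))}{t^{2n-1}}\,dt .
\end{equation}
In particular $\tilde\vp-\vp$ is bounded, so it suffices to prove
Theorem~\ref{point-thm} with $\tilde\vp$ in \eqref{point}.  \emph{We henceforth
write $\vp$ for $\tilde\vp$.}  By our choice of $r$, the two density hypotheses
imply, respectively, the following conditions.

\begin{enumerate}
\item[(I)] There are $q>1$ and $\eta>0$ such that, at each point,
$L_v(\vp-q\psi)\ge\eta$ for all $v$.
\item[(S)] There are $0<q<1$ and $\eta>0$ such that, at each point,
$L_v(q\psi-\vp)\ge\eta$ for some $v$.
\end{enumerate}

\subsection*{Bounds for the singularity}

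Let
\[
s:=\log|T|-\psi,\qquad |dT|^2:=\sum_j|\di T/\di z_j|^2 .
\]

\begin{lem}\label{s-bounds}
There is $c>0$ such that
\[
c\min\{\dist(\cdot,W),\rho\}\le e^s\le1\ \text{ on }\C^n,
\qquad\quad |dT|e^{-\psi}\ge c\ \text{ on }W.
\]
\end{lem}

\begin{proof}
Apply \eqref{jensen} to $h=\log|T|$, for which $\Delta h=2\pi\sigma$.  We get
$s\le0$.  If $\dist(z,W)\ge\rho$, the integrand vanishes for $t<\rho$, so
$s(z)\ge-C$ by \eqref{area}.  Any other point has the form $(0,\zeta)$ with
$|\zeta|<\rho$, in adapted coordinates at its nearest point of $W$.  By
Lemma~\ref{graph}, the function
\[
s(0,\zeta)-\log|\zeta|=\log\left|T(0,\zeta)/\zeta\right|-\psi(0,\zeta)
\]
is smooth and superharmonic on $|\zeta|\le\rho$, and at least $-C-\log\rho$ on
the boundary.  The same bound therefore holds on the whole disk.  For
$\zeta\ne0$ this is the lower bound for $e^s$, and for $\zeta=0$ it is the lower
bound for $|dT|e^{-\psi}$.
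\end{proof}

\section{Interpolation: The proof of Theorem~\ref{point-thm}(a)}
\label{interp-section}

In this section we assume (I).  We use the following standard form of
H\"ormander's theorem \cite{h}; see \cite[Th\'eor\`eme 4.1]{d}.

\begin{horm}
Let $\xi$ be smooth and strictly plurisubharmonic on a pseudoconvex open set
$\Omega\subset\C^n$.  If $u\in L^2(\Omega,e^{-\xi})$ is smooth and orthogonal to
the holomorphic functions in this space, then
\[
\int_\Omega|u|^2e^{-\xi}\,dV\le
\int_\Omega\max_v\frac{|\dbar_vu|^2}{L_v\xi}\,e^{-\xi}\,dV .
\]
\end{horm}

\subsection{Extension with $L^2$ bounds}

\begin{defn}
A smooth function $k>0$ on $\C^n$ is admissible if $L_vk\le\eta k$ for all $v$.
\end{defn}

\noindent
The condition is linear in $k$, so the admissible functions form a convex cone.

\begin{prop}\label{L2}
There is a constant $C_0$ such that, for every admissible $k$, every
$f\in\co(W)$ has an entire extension $F$ with
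\[
\int_{\C^n}|F|^2ke^{-2\vp}\,dV\le C_0\int_W|f|^2ke^{-2\vp}\,d\sigma .
\]
\end{prop}

\begin{proof}
Let $G$ be any entire extension of $f$.  We may assume that the right hand side
is finite.  Put $\Phi=2\vp-\log k$.  Since $L_v\log k\le L_vk/k\le\eta$,
condition (I) gives
\begin{equation}\label{curv}
L_v(\Phi-2q\psi)\ge\eta .
\end{equation}
Fix a ball $B$, and let $E$ be the set of square integrable holomorphic
functions on $B$ that equal $f$ on $W\cap B$.  It is a closed affine subspace of
$L^2(B)$ containing $G$.  For $t\ge1$ let
\[
N_t(F)=\int_B|F|^2e^{-\Phi}\frac{t}{(1+te^{2s})^q}\,dV .
\]
The weight here is positive and continuous on $[1,\infty)\times\overline B$, so
$\min_EN_t$ is attained and is continuous in $t$.  Given $\tau>1$, we can thus
choose $(t,F)$ minimizing $N_t(F)$ over $[1,\tau]\times E$.

\medskip
\emph{The minimum is attained at $t=1$.}  This is clear if $F\equiv0$, so assume
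$F\not\equiv0$.  Put
\[
b=\frac{te^{2s}}{1+te^{2s}},\qquad
d\mu=\frac{|F|^2e^{-\Phi}}{(1+te^{2s})^q}\,dV,
\qquad\text{so that}\qquad
\frac{\di N_t}{\di t}(F)=\int_B(1-qb)\,d\mu .
\]
It suffices to show that this derivative is positive.  On the pseudoconvex set
$\Omega=B\setminus W$, let
\[
u=bF,\qquad \xi=\Phi+q\log(1+te^{2s})+\log b .
\]
Then $|u|^2e^{-\xi}dV=b\,d\mu$ has finite mass.  Let $H\in L^2(\Omega,e^{-\xi})$
be holomorphic.  Since $e^{-\xi}$ is comparable to $|T|^{-2}$ on $\Omega$, the
function $H/T$ is square integrable and so extends holomorphically to $B$.
Hence $F+\C H\subset E$, and the minimality of $F$ gives
\[
\int_\Omega u\overline He^{-\xi}\,dV
=\int_B\frac{F\overline He^{-\Phi}}{(1+te^{2s})^q}\,dV=0 .
\]

On $\Omega$ we have $L_vs=-L_v\psi\le0$ and $\dbar b=2b(1-b)\dbar s$.  Writing
$\xi$ as $\Phi+2s+(q-1)\log(1+te^{2s})+\log t$ and using \eqref{curv}, we find
\begin{align*}
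L_v\xi&=L_v\Phi-2\big(1+(q-1)b\big)L_v\psi+4(q-1)b(1-b)|\dbar_vs|^2\\
&\ge\eta+4(q-1)b(1-b)|\dbar_vs|^2 .
\end{align*}
Since $|\dbar_vu|^2=4b^2(1-b)^2|\dbar_vs|^2|F|^2$, it follows that
\[
\max_v\frac{|\dbar_vu|^2}{L_v\xi}<\frac{b(1-b)}{q-1}|F|^2
\qquad\text{wherever }F\ne0 .
\]
H\"ormander's estimate now gives $(q-1)\int b\,d\mu<\int(1-b)\,d\mu$, that is,
$\int(1-qb)\,d\mu>0$.

\medskip
\emph{Passage to the limit.}  Since $s\le0$, we have shown that
\[
2^{-q}\min_{F\in E}\int_B|F|^2e^{-\Phi}\,dV\le\min_EN_1\le N_\tau(G)
\qquad\text{for all }\tau>1 .
\]
As $\tau\to\infty$,
\[
\frac{\tau\,dV}{(1+\tau e^{2s})^q}\longrightarrow
\frac{\pi}{q-1}\cdot\frac{d\sigma}{|dT|^2e^{-2\psi}}
\]
when tested on continuous functions of compact support.  Indeed, off $W$ the
densities tend to zero locally uniformly, because $q>1$.  Near a point of $W$,
take $T$ as one of the coordinates, substitute $T=\zeta/\sqrt\tau$, and use
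dominated convergence and
$\int_\C(1+\alpha|\zeta|^2)^{-q}dV(\zeta)=\pi/((q-1)\alpha)$.  By
Lemma~\ref{s-bounds},
\[
\limsup_{\tau\to\infty}N_\tau(G)\le
\frac{\pi}{(q-1)c^2}\int_W|f|^2e^{-\Phi}\,d\sigma .
\]
Thus on every ball there is an extension satisfying the required bound with
$C_0=2^q\pi/((q-1)c^2)$.  Let the balls exhaust $\C^n$, and apply Montel's
theorem and Fatou's lemma.
\end{proof}

\subsection{From $L^2$ bounds to the pointwise bound}

For $a\in\C^n$ let
\[
k_a(z)=\exp\left(-3\ve\sqrt{1+|z-a|^2}\right).
\]
The square root has bounded first and second derivatives, so we can fix $\ve>0$
for which all the $k_a$ are admissible.

Let $f\in\lf^\infty_\vp(W)$.  We may assume $f\not\equiv0$, so that $\log f^*$
is finite and $\ve$-Lipschitz.  Since
$|f(w)|e^{-\vp(w)}\le f^*(a)e^{\ve|w-a|}$, the area bound \eqref{area} gives
\begin{equation}\label{data}
\int_W|f|^2k_ae^{-2\vp}\,d\sigma\le f^*(a)^2\int_We^{-\ve|w-a|}\,d\sigma(w)
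\le C_1f^*(a)^2 .
\end{equation}
Put $K=C_0C_1$ and
\[
Q_a(F)=\frac1{f^*(a)^2}\int_{\C^n}|F|^2k_ae^{-2\vp}\,dV .
\]

\begin{lem}\label{separate}
For any $a_1,\dots,a_N\in\C^n$, there is an entire extension $F$ of $f$ with
$Q_{a_j}(F)<2K$ for all $j$.
\end{lem}

\begin{proof}
Let $X$ be the set of $x\in\R^N$ such that some entire extension $F$ of $f$
satisfies $Q_{a_j}(F)\le x_j$ for all $j$.  Each $Q_a$ is convex, so $X$ is
convex.

Suppose $\lambda_j\ge0$ and $\sum\lambda_j=1$.  Then
$k=\sum\lambda_jf^*(a_j)^{-2}k_{a_j}$ is admissible, and Proposition~\ref{L2}
and \eqref{data} give an extension with $\sum\lambda_jQ_{a_j}(F)\le K$.  All the
$Q_{a_j}(F)$ are finite, because any two of the $k_a$ have bounded ratio.  So
for every such $\lambda$ there is $x\in X$ with $\lambda\cdot x\le K$.

If $X$ did not meet the open convex set $Y=\{y\ ;\ y_j<2K\text{ for all }j\}$,
there would be $\lambda\ne0$ with $\lambda\cdot x\ge\lambda\cdot y$ for all
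$x\in X$ and $y\in Y$.  Letting $y_j\to-\infty$ shows that $\lambda_j\ge0$, so
we could take $\sum\lambda_j=1$.  Then $\lambda\cdot x\ge2K$ on $X$, a
contradiction.
\end{proof}

To finish, take a dense sequence $(a_j)$ in $\C^n$, and let $F_N$ be the
extension given by Lemma~\ref{separate} for its first $N$ terms.  As
$Q_{a_1}(F_N)<2K$, a subsequence converges locally uniformly to an entire
extension $F$ of $f$.  Since $k_a\ge c$ on $B(a,1)$, inequality \eqref{mean}
with $p=2$ gives
\[
|F_N(a_j)|e^{-\vp(a_j)}\le Cf^*(a_j),\qquad j\le N .
\]
So $F$ satisfies \eqref{point} at each $a_j$, and by continuity everywhere.
This proves Theorem~\ref{point-thm}(a). \qed

\section{Sampling: The proof of Theorem~\ref{point-thm}(b)}\label{samp-section}

\subsection*{A Lipschitz estimate}

\begin{lem}\label{lip}
Let $\phi$ be smooth on $\C^n$ with $0\le L_v\phi\le A$ for all $v$, and let $F$
be entire.  If $U=|F|e^{-\phi}$ is bounded, then $U$ is Lipschitz with constant
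at most $C_A\sup U$, where $C_A$ depends only on $A$.
\end{lem}

\begin{proof}
Restricting to complex lines, we may assume $n=1$.  On a disk $D$ of radius $1$,
the potential
\[
P(z)=\frac1{2\pi}\int_D\log|z-\zeta|\,\Delta\phi(\zeta)\,dV(\zeta)
\]
and its gradient are bounded in terms of $A$.  The function $\phi-P$ is harmonic
on $D$, so it equals $\Re h$ with $h$ holomorphic, and $U=|Fe^{-h}|e^{-P}$.
Cauchy's estimate for $Fe^{-h}$ gives the Lipschitz bound on the concentric disk
of radius $1/2$.  Since $D$ was arbitrary, the lemma follows.
\end{proof}

\subsection*{Locating the maximum}

Assume (S), and take $\ve=\eta/2$.  Let $F\in\BF^\infty_\vp(\C^n)$ with
$F\not\equiv0$, and let $f=F|W$.  Fix $a\in\C^n$ and put
\[
U(z)=|F(z)|e^{-\vp(z)-\ve|z-a|^2},\qquad
S=\sup_{\C^n}U<\infty,\qquad S_W=\sup_WU .
\]
Lemma~\ref{lip} and the trivial bound $U\le S$ give
$U\le S_W+CS\min\{\dist(\cdot,W),\rho\}$.  By Lemma~\ref{s-bounds},
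\begin{equation}\label{near}
U\le S_W+C_2Se^s\qquad\text{on }\C^n,
\end{equation}
with $C_2$ independent of $F$ and $a$.  Since $q<1$, we can fix
$\delta\in(0,1)$ with $C_2\delta^{1-q}\le\frac12$.  The function
\[
U_\delta=\frac{U}{\max\{e^s,\delta\}^q}
\]
is continuous and tends to zero at infinity, so it attains a positive maximum at
some point $z_o$.

We claim that $e^{s(z_o)}\le\delta$.  Otherwise neither $F$ nor $T$ vanishes
near $z_o$, and there
\[
\log U_\delta=\big(\log|F|-q\log|T|\big)+(q\psi-\vp)-\ve|z-a|^2 .
\]
The first bracket is pluriharmonic.  By (S) there is a $v$ with
$L_v\log U_\delta(z_o)\ge\eta-\ve>0$, which is impossible at a maximum.

Now $U\le U_\delta$, because $s\le0$ and $\delta<1$.  The claim and
\eqref{near} therefore give
\[
S\le U_\delta(z_o)=\delta^{-q}U(z_o)\le\delta^{-q}S_W+C_2\delta^{1-q}S
\le\delta^{-q}S_W+\tfrac12S .
\]
Finally $S_W\le e^\ve f^*(a)$, since $|w-a|^2\ge|w-a|-1$.  Hence
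\[
|F(a)|e^{-\vp(a)}=U(a)\le S\le2\delta^{-q}e^{\ve}f^*(a).
\]
This proves Theorem~\ref{point-thm}(b). \qed

\end{document}
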